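\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}(\alpha,\beta)}
\newcommand{\cN}{\mathcal{N}(\alpha,\beta)}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\let\eps\varepsilon
\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
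\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Nonlocal $H$-convergence and boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonlocal $H$-limits are known to depend on the boundary conditions. We show that this requires concentration. If a sequence of coefficients preserves uniform square integrability, or tightness, then a subsequence nonlocally $H$-converges to a single limit for all boundary conditions at once, and the limit is characterised by an interior div-curl condition. The coefficients may be nonlocal and nonlinear, the open set is arbitrary, and any elliptic complex with constant coefficients is admitted. For linear coefficients on a set of finite measure, a uniform bound on $L^r$ for one $r\neq2$ suffices. The two algebras of linear coefficient sequences covered by the theorem are maximal. We also classify the nonlocal $H$-topologies, determine all pairs of Dirichlet and Neumann limits of self-adjoint sequences, and characterise homogenisation for Maxwell's equations on arbitrary open sets.
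\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\R^d$ be open and bounded. The basic problem of homogenisation is to describe the limit of the solutions $u_n\in H_0^1(\Omega)$ of
\[
  -\dive a_n\grad u_n=f\in H^{-1}(\Omega).
\]
With $H=L^2(\Omega)^d$ and $0<\alpha<\beta$, the coefficients are taken from
\[
  \cM\coloneqq\{a\in L(H);\ \Re a\geq\alpha,\ \Re a^{-1}\geq1/\beta\}.
\]
The classical theory concerns the subset $M(\alpha,\beta,\Omega)$ of multiplication operators. In this set $(a_n)_n$ \emph{locally $H$-converges} to $a$ if, for every $f$, the solutions $u_n$ and the fluxes $a_n\grad u_n$ converge weakly to those belonging to $a$. Murat and Tartar proved that $M(\alpha,\beta,\Omega)$ is compact for this convergence and that the same limit serves for other boundary conditions, see \cite{MT} and \cite[Theorem 6.5, Lemma 10.3]{T}.

Waurick \cite{W18} extended the notion to general operators. Given a closed subspace $G\subseteq H$, write $a=(a_{jk})_{j,k\in\{0,1\}}$ according to $H=G\oplus G^\bot$. The topology $\tau_G$ of \emph{nonlocal $H$-convergence}, also called the Schur topology, is induced by
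\begin{equation}\label{eq:schur}
  a_{00}^{-1},\qquad a_{10}a_{00}^{-1},\qquad a_{00}^{-1}a_{01},\qquad a_{11}-a_{10}a_{00}^{-1}a_{01},
\end{equation}
each taken in the weak operator topology. The space $G$ carries the boundary condition. For coercive coefficients the main results of \cite{W18}, in their present form, are as follows.

\begin{theorem}[{\cite[Theorems 5.5, 5.10, 5.11]{W18}, \cite{BW,BPW}}]\label{thm:known}
$(\cM,\tau_G)$ is compact and metrisable. For $G=\grad H_0^1(\Omega)$, the topology $\tau_G$ induces local $H$-convergence on $M(\alpha,\beta,\Omega)$.
\end{theorem}

The most general version of the second statement known to us is due to Buchinger, Porfido and Waurick \cite{BPW}, who also discuss a gap in the original proof and its repair. They treat multiplication operators on bounded sets, for first order differential operators whose boundary conditions yield a compact embedding, and a fourth order example.

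For nonlocal coefficients, the Dirichlet and the Neumann limit may differ \cite[Example 4.3]{W18}. Finite-dimensional changes of $G$ do not affect $\tau_G$, whereas an infinite-dimensional space of harmonic fields leads to many incomparable topologies \cite{W22}. We show that, nevertheless, a very large class of nonlocal coefficients behaves like the local ones. Here is a special case.

\begin{theorem}\label{thm:model}
Let $\Omega\subseteq\R^d$ be open and of finite measure. Let $(a_n)_n$ in $\cM$ be uniformly bounded on $L^r(\Omega)^d$ for some $r\in[1,\infty]\setminus\{2\}$. Then there are a subsequence and one operator $a\in\cM$ such that the subsequence converges to $a$ in $\tau_G$ for every closed subspace $G$ with
\[
  \grad C_c^\infty(\Omega)\subseteq G\subseteq\{x\in L^2(\Omega)^d;\ \curl x=0\}.
\]
Convergence for one such $G$ implies convergence to the same limit for all of them.
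\end{theorem}

Our main result, Theorem~\ref{thm:main}, allows for arbitrary open sets, nonlinear monotone coefficients, elliptic complexes of any order and dissipative boundary conditions. No closed range or compact embedding is assumed. The coefficients are only required not to create concentration. For such coefficients nonlocal $H$-convergence is equivalent to an interior condition of Murat--Tartar type. The second part of Theorem~\ref{thm:known} is the case of multiplication operators, see Corollary~\ref{cor:local}.

The article is arranged as follows. In Section~\ref{sec:rel} we encode differential operator and boundary condition in an m-accretive relation $A$ and define a topology $\tau_A$ on a set of nonlinear coefficients. This set is the nonlocal analogue of the class in \cite[Chapter 11]{T}. (The nonlinear problems in \cite{BSW2} are of another kind; they are solved with the linear theory.) Compactness of $\tau_A$ is proved in Section~\ref{sec:comp}. For linear coefficients, the closest earlier results are Theorem~\ref{thm:known} and the $G$-compactness theorems of Burazin, Erceg and Waurick \cite{BEW,BEW2}.

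In Section~\ref{sec:class} we show that $\tau_A=\tau_B$ if and only if the resolvents of $A$ and $B$ differ by a compact operator. This completes the results of \cite{W22} quoted above. We also determine exactly how far apart Dirichlet and Neumann limits of self-adjoint sequences can be.

Section~\ref{sec:main} contains the main theorem. Its proof combines two familiar tools: the Fourier projection from compensated compactness \cite{Mu,FM}, and the iteration about a homogeneous reference medium used in computational homogenisation \cite{MS}. The point is that this iteration never leaves a closed space of sequences on which all boundary conditions act alike. In Section~\ref{sec:opt} we prove that the hypothesis on the coefficients is maximal in a precise sense.

Section~\ref{sec:max} treats time-dependent problems. The continuity theorems in \cite[Theorem 7.5]{W18} and \cite{BSW} assume a compact embedding. We find that this assumption is necessary for general coefficients (Corollary~\ref{cor:skew}) and superfluous for ours (Theorem~\ref{thm:evo}).

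\section{On accretive relations and abstract boundary value problems}\label{sec:rel}

From now on $H$ is a separable complex Hilbert space, with scalar product linear in the first argument, and $0<\alpha<\beta$. We write $o(1)$ for sequences tending to $0$ in norm.

\begin{definition}
$\cN$ is the set of all maps $a\colon H\to H$ with $a(0)=0$ such that all differences $\xi=x-x'$, $\eta=a(x)-a(x')$ satisfy
\begin{equation}\label{eq:mon}
  \Re\langle\eta,\xi\rangle\geq\alpha\|\xi\|^2,\qquad \Re\langle\eta,\xi\rangle\geq\beta^{-1}\|\eta\|^2.
\end{equation}
A linear subspace $A\subseteq H\times H$ is an \emph{m-accretive relation} if $\Re\langle u,v\rangle\geq0$ for all $(u,v)\in A$ and $\{u+v;(u,v)\in A\}=H$.
\end{definition}

The elements of $\cN$ are $\beta$-Lipschitz, and the linear ones form $\cM$.

We recall some standard facts on an m-accretive relation $A$. Since $\|u-v\|\leq\|u+v\|$ on $A$, the resolvent $R_A\colon u+v\mapsto u$ is well defined and $\|2R_A-1\|\leq1$. So $R_A$ and $1-R_A$ are contractions, and
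\[
  A=\{(R_Aw,(1-R_A)w);\ w\in H\}
\]
is closed. The adjoint $A^*$ is the m-accretive relation with resolvent $R_A^*$. We have $\langle v,u'\rangle=\langle u,v'\rangle$ for $(u,v)\in A$ and $(u',v')\in A^*$. For $u,v\in H$ we put
\[
  \delta_A(u,v)\coloneqq u-R_A(u+v).
\]
Then $\delta_A$ vanishes on $A$, and $(u-\delta_A(u,v),v+\delta_A(u,v))\in A$. Hence $\|\delta_A(u,v)\|$ agrees with the distance of $(u,v)$ from $A$ up to a factor of at most $\sqrt2$.

For $a\in\cN$ and $f,g\in H$ we consider the problem of finding $x\in H$ with
\begin{equation}\label{eq:bvp}
  (x-f,\ g-a(x))\in A.
\end{equation}

\begin{remark}[Normalisation]\label{rem:norm}
Let $\gamma>0$. The relation $A/\gamma\coloneqq\{(u,v/\gamma);(u,v)\in A\}$ is m-accretive, and dividing $a$, $g$ and $A$ by $\gamma$ leaves \eqref{eq:bvp} unchanged. For m-accretive $A$ and $B$ we have
\[
  R_{A/\gamma}-R_{B/\gamma}=\gamma\big(1+(\gamma-1)R_A\big)^{-1}(R_A-R_B)\big(1+(\gamma-1)R_B\big)^{-1},
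\]
where the outer factors and their inverses are bounded in terms of $\gamma$. Thus all results below are invariant under this scaling, and \emph{in the proofs we assume $\alpha+\beta=2$}. Then \eqref{eq:mon} gives $\|\xi-\eta\|^2\leq\|\xi\|^2-(2-\beta)\Re\langle\eta,\xi\rangle$, and so
\begin{equation}\label{eq:theta}
  \|\xi-\eta\|\leq\theta\|\xi\|,\qquad\theta\coloneqq\sqrt{1-\alpha^2}<1.
\end{equation}
\end{remark}

\begin{proposition}\label{prop:wp}
Problem \eqref{eq:bvp} has a unique solution $S_a^A(f,g)$. There is $C$, depending only on $\alpha$ and $\beta$, such that $S_a^A$ is $C$-Lipschitz and
\begin{equation}\label{eq:stab}
  \|x-S_a^A(f,g)\|\leq C\|\delta_A(x-f,g-a(x))\|\qquad(x,f,g\in H).
\end{equation}
\end{proposition}
\begin{proof}
We have $\delta_A(x-f,g-a(x))=x-\Phi_a(x)$, where
\begin{equation}\label{eq:Phi}
  \Phi_a(x)\coloneqq R_A(x-a(x))+(1-R_A)f+R_Ag.
\end{equation}
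By \eqref{eq:theta}, $\Phi_a$ is $\theta$-Lipschitz. All assertions follow from the contraction principle.
\end{proof}

\begin{definition}
$\tau_A$ is the initial topology on $\cN$ of the maps
\[
  a\mapsto S_a^A(f,g),\qquad a\mapsto a\big(S_a^A(f,g)\big)\qquad(f,g\in H),
\]
where $H$ carries the weak topology. Convergence in $\tau_A$ is called \emph{nonlocal $H$-convergence with respect to $A$}.
\end{definition}

\begin{example}\label{ex:basic}
(a) Let $G\subseteq H$ be a closed subspace and $A_G\coloneqq G\times G^\bot$. Then $R_{A_G}$ is the orthogonal projection onto $G$, and $A_G^*=A_G$. With components taken in $G\oplus G^\bot$, problem \eqref{eq:bvp} reads $x_1=f_1$, $a(x)_0=g_0$. For linear $a$ the remaining components are
\[
  x_0=a_{00}^{-1}g_0-a_{00}^{-1}a_{01}f_1,\qquad
  (ax)_1=a_{10}a_{00}^{-1}g_0+(a_{11}-a_{10}a_{00}^{-1}a_{01})f_1.
\]
So on $\cM$ we recover $\tau_G$, and we keep this notation on $\cN$. The setting of \cite{W18} is $G=\ran(A_0)$ for a closed exact complex $(A_0,A_1)$, see \cite[Theorem 4.1]{W18}. For nonlinear $a$, the map $(g_0,f_1)\mapsto(x_0,a(x)_1)$ is a partial inverse in the sense of Spingarn \cite{Sp}.

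(b) Let $A$ be an m-accretive operator, so that $\dom(A)$ is dense. Then $a_n\to a$ in $\tau_A$ if and only if $(a_n+A)^{-1}(g)\wto(a+A)^{-1}(g)$ for all $g\in H$. Indeed, $S_a^A(f,g)=(a+A)^{-1}(g+Af)$ for $f\in\dom(A)$, which gives necessity. Conversely, this formula and the uniform Lipschitz bound give $x_n\coloneqq S_{a_n}^A(f,g)\wto x\coloneqq S_a^A(f,g)$ for all $f,g\in H$. As the graph of $A$ is weakly closed, every weak cluster point of the bounded sequence $(a_n(x_n))_n$ equals $g-A(x-f)=a(x)$.
\end{example}

\section{Compactness for nonlinear coefficients}\label{sec:comp}

In this section $A$ is an arbitrary m-accretive relation.

\begin{theorem}\label{thm:comp}
$(\cN,\tau_A)$ is compact and metrisable, and $\cM$ is a closed subset.
\end{theorem}
\begin{proof}
The maps defining $\tau_A$ separate points. Indeed, if they agree at $a$ and $b$, the data $(f,g)=(x,a(x))$ yield first $S_b^A(f,g)=x$ and then $b(x)=a(x)$. By Proposition~\ref{prop:wp} and separability, countably many data and test vectors generate $\tau_A$. Hence $\tau_A$ is metrisable.

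Let $(a_n)_n$ be a sequence in $\cN$. The maps $S_{a_n}^A$ are uniformly Lipschitz and vanish at $0$. By a diagonal argument we may assume that
\[
  S_{a_n}^A(f,g)\wto X(f,g),\qquad a_n\big(S_{a_n}^A(f,g)\big)\wto Y(f,g)\qquad(f,g\in H).
\]
The maps $X$ and $Y$ are Lipschitz, vanish at $0$, and satisfy
\begin{equation}\label{eq:XY}
  (X(f,g)-f,\ g-Y(f,g))\in A.
\end{equation}
Take two pairs of data. Let $\xi_n$ and $\eta_n$ be the differences of the corresponding solutions and fluxes, with weak limits $\xi$ and $\eta$. By linearity of $A$ we have $(\xi_n-\xi,\eta-\eta_n)\in A$. Accretivity gives
\[
  \limsup_{n\to\infty}\Re\langle\eta_n,\xi_n\rangle\leq\Re\langle\eta,\xi\rangle.
\]
By weak lower semi-continuity of the norm, $(\xi,\eta)$ satisfies \eqref{eq:mon}. Thus $a(X(f,g))\coloneqq Y(f,g)$ defines a map $a$ on $D\coloneqq\ran(X)$ which satisfies \eqref{eq:mon} and $a(0)=0$.

To prove $D=H$ we use Minty's parametrisation \cite{Mi}. Put $\Sigma(h)\coloneqq X(h,h)+Y(h,h)$. For the data $(h,h)$ and $(h',h')$, and with $\zeta=h-h'$, \eqref{eq:XY} gives $\Re\langle\xi-\zeta,\zeta-\eta\rangle\geq0$. Therefore
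\[
  \Re\langle\Sigma(h)-\Sigma(h'),\zeta\rangle\geq\|\zeta\|^2+\Re\langle\xi,\eta\rangle\geq\|\zeta\|^2.
\]
As $\Sigma$ is Lipschitz, $1-t\Sigma$ is a strict contraction for small $t>0$, so $\Sigma$ is onto. Hence $1+a\colon D\to H$ is onto, and it is one-to-one by \eqref{eq:mon}. By \eqref{eq:theta} and $\|\xi\|\leq\|\xi+\eta\|$, the map $c\coloneqq(1-a)\circ(1+a)^{-1}\colon H\to H$ is $\theta$-Lipschitz. Consequently $(1+a)^{-1}=\frac12(1+c)$ maps onto $H$, that is, $D=H$.

Thus $a\in\cN$. By \eqref{eq:XY} we have $X=S_a^A$, so $a_n\to a$ in $\tau_A$. If all $a_n$ are linear, then so are $X$, $Y$ and $a$.
\end{proof}

We now express convergence in terms of oscillating test functions. For linear coefficients and closed exact complexes, compare \cite[Theorem 6.2]{W18}.

\begin{definition}
Let $(a_n)_n$ be in $\cN$. A sequence $(x_n)_n$ in $H$ is \emph{$A$-admissible for $(a_n)_n$ with limit $(x,y)$} if
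\[
  x_n\wto x,\qquad a_n(x_n)\wto y,\qquad\delta_A(x_n-x,\ y-a_n(x_n))\to0.
\]
\end{definition}

By \eqref{eq:stab}, such a sequence satisfies
\begin{equation}\label{eq:adm}
  x_n=S_{a_n}^A(x,y)+o(1).
\end{equation}

\begin{proposition}\label{prop:adm}
Let $(a_n)_n$ be in $\cN$ and $a\colon H\to H$. The following are equivalent:
\begin{enumerate}
\item[(i)] $a\in\cN$ and $a_n\to a$ in $\tau_A$;
\item[(ii)] for every $x\in H$ there is an $A$-admissible sequence with limit $(x,a(x))$;
\item[(iii)] if a subsequence of $(a_n)_n$ has an $A$-admissible sequence with limit $(x,y)$, then $y=a(x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (i). Then (ii) holds with $x_n=S_{a_n}^A(x,a(x))$. In the situation of (iii), \eqref{eq:adm} gives $x=S_a^A(x,y)$ and $y=a(S_a^A(x,y))=a(x)$.

Assume (ii) or (iii), and let $b$ be the limit of a convergent subsequence. By the first part, this subsequence satisfies both (ii) and (iii) with $b$ in place of $a$. In either case $b=a$ follows. Theorem~\ref{thm:comp} now yields (i).
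\end{proof}

\begin{corollary}\label{cor:adj}
Let $(a_n)_n$ in $\cM$ converge to $a$ in $\tau_A$. Then $a_n^*\to a^*$ in $\tau_{A^*}$.
\end{corollary}
\begin{proof}
By compactness we may assume $a_n^*\to b$ in $\tau_{A^*}$. Let $x_n=S_{a_n}^A(x,ax)$ and $x_n'=S_{a_n^*}^{A^*}(x',bx')$. Then
\[
  \langle ax-a_nx_n,x_n'-x'\rangle=\langle x_n-x,bx'-a_n^*x_n'\rangle.
\]
The terms $\langle a_nx_n,x_n'\rangle$ cancel, and in the limit we get $\langle ax,x'\rangle=\langle x,bx'\rangle$.
\end{proof}

\section{Comparison of nonlocal $H$-topologies}\label{sec:class}

Let $A$ and $B$ be m-accretive relations. The essential norm $\|T\|_{\mathrm e}$ of $T\in L(H)$ is the supremum of $\limsup_n\|Tw_n\|$ over all weakly null sequences with $\|w_n\|\leq1$. It vanishes precisely for compact $T$.

\begin{theorem}[Classification]\label{thm:class}
There are $c,C>0$, depending only on $\alpha$ and $\beta$, such that the following holds with $\rho\coloneqq\|R_A-R_B\|_{\mathrm e}$.
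\begin{enumerate}
\item[(a)] If a sequence in $\cN$ converges to $a$ in $\tau_A$ and to $b$ in $\tau_B$, then $\|a(x)-b(x)\|\leq C\rho\|x\|$ for all $x\in H$.
\item[(b)] There is such a sequence of self-adjoint operators with $\|a-b\|\geq c\rho$.
\end{enumerate}
In particular, $\tau_A=\tau_B$ if $R_A-R_B$ is compact. Otherwise the two topologies are incomparable, even on $\cM$.
\end{theorem}

The proof uses the following example, in which $(e\otimes h)x\coloneqq\langle x,h\rangle e$.

\begin{example}\label{ex:rank2}
Let $\alpha+\beta=2$, $\eps\coloneqq(1-\alpha)/2$ and $\|h\|=1$. Let $e_n\wto0$ with $\|e_n\|\leq1$, and assume that $r_A\coloneqq\lim_n\langle R_Ae_n,e_n\rangle$ exists. Then
\[
  a_n\coloneqq1+\eps(e_n\otimes h+h\otimes e_n)\to a\coloneqq1-\eps^2r_A\,h\otimes h\quad\text{in }\tau_A.
\]
Indeed, $a_n$ is self-adjoint with $\alpha\leq a_n\leq\beta$. For $x\in H$ and $x_n\coloneqq x-\eps\langle x,h\rangle R_Ae_n$ we compute
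\[
  (x_n-x,\ ax-a_nx_n)=-\eps\langle x,h\rangle\big(R_Ae_n,(1-R_A)e_n\big)+o(1).
\]
The first term on the right lies in $A$ and is weakly null, so Proposition~\ref{prop:adm} applies.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(a) Below, $C$ may change from line to line. Put $x_n\coloneqq S_{a_n}^A(x,a(x))$, $u_n\coloneqq x_n-x$ and $v_n\coloneqq a(x)-a_n(x_n)$. The sequence $(u_n,v_n)_n$ lies in $A$, is weakly null and is bounded by $C\|x\|$. Since $\delta_B(u_n,v_n)=(R_A-R_B)(u_n+v_n)$, estimate \eqref{eq:stab} gives
\[
  \limsup_{n\to\infty}\|x_n-S_{a_n}^B(x,a(x))\|\leq C\rho\|x\|.
\]
The fluxes satisfy an estimate of the same form. With $x'\coloneqq S_b^B(x,a(x))$, passing to weak limits yields $\|x-x'\|+\|a(x)-b(x')\|\leq C\rho\|x\|$. As $b$ is $\beta$-Lipschitz, (a) follows.

(b) We may assume $\rho>0$. Let $T\coloneqq R_A-R_B$ and choose $w_n\wto0$ with $\|w_n\|\leq1$ and $\|Tw_n\|\geq\rho/2$. Then $w_n'\coloneqq Tw_n/\|Tw_n\|\wto0$. By polarisation, one of the four vectors $\frac12(w_n+i^kw_n')$, call it $e_n$, satisfies $|\langle Te_n,e_n\rangle|\geq\rho/8$. Along a subsequence, Example~\ref{ex:rank2} applies to both $A$ and $B$, and $\|a-b\|=\eps^2|r_A-r_B|\geq\eps^2\rho/8$.

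If $\rho=0$, then (a) and Theorem~\ref{thm:comp} show that $\tau_A$ and $\tau_B$ have the same convergent sequences and limits, so they coincide. If $\rho>0$, use (b): a sequence cannot have different limits in two comparable Hausdorff topologies.
\end{proof}

In the next statement, sufficiency of the compact embedding is known, see \cite{BSW,BW}. The new point is its necessity.

\begin{corollary}\label{cor:skew}
Let $A$ be a skew-self-adjoint operator in $H$. The map $a\mapsto(a+A)^{-1}$ is continuous from $(\cM,\tau_{\ker(A)})$ to the weak operator topology if and only if $\dom(A)\cap\ker(A)^\bot$ embeds compactly into $H$.
\end{corollary}
\begin{proof}
By Example~\ref{ex:basic}(b), continuity means $\tau_A\subseteq\tau_{\ker(A)}$ on $\cM$. By Theorem~\ref{thm:class}, this holds if and only if $R_A-R_{A_{\ker(A)}}$ is compact. This operator is $0$ on $\ker(A)$ and $(1+A)^{-1}$ on $\ker(A)^\bot$.
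\end{proof}

For nested subspaces and self-adjoint coefficients we can list all pairs of limits.

\begin{theorem}\label{thm:pairs}
Let $G\subseteq G'\subseteq H$ be closed subspaces such that $V\coloneqq G'\cap G^\bot$ is infinite-dimensional. For $a,b\in L(H)$ the following are equivalent:
\begin{enumerate}
\item[(i)] some sequence of self-adjoint operators in $\cM$ converges to $a$ in $\tau_G$ and to $b$ in $\tau_{G'}$;
\item[(ii)] $a$ and $b$ are self-adjoint and $\alpha\leq b\leq a\leq\alpha+\beta-\alpha\beta b^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). We combine the classical arithmetic and harmonic mean bounds with the scalar estimate behind Kantorovich's inequality. The limits are self-adjoint by Corollary~\ref{cor:adj}. Let $x_n=S_{a_n}^{A_G}(x,ax)$ and $x_n'=S_{a_n}^{A_{G'}}(x,bx)$. Then $a_nx_n-ax$ is orthogonal to $x_n-x$, and $a_nx_n'-bx$ is orthogonal to both $x_n-x$ and $x_n'-x$. Hence $\langle a_nx_n,x_n\rangle\to\langle ax,x\rangle$, while $\langle a_nx_n',x_n\rangle$ and $\langle a_nx_n',x_n'\rangle$ tend to $\langle bx,x\rangle$. Thus
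\[
  0\leq\langle a_n(x_n-x_n'),x_n-x_n'\rangle\to\langle(a-b)x,x\rangle.
\]
Along a subsequence, $a_n\to c$ in $\tau_{\{0\}}$ and $a_n\to c'$ in $\tau_H$. This means $a_n\to c$ and $a_n^{-1}\to(c')^{-1}$ in the weak operator topology. The argument just given applies to any two nested subspaces, so $\alpha\leq c'\leq b\leq a\leq c$. Since $t+\alpha\beta/t\leq\alpha+\beta$ on $[\alpha,\beta]$, we have $a_n+\alpha\beta a_n^{-1}\leq\alpha+\beta$. Therefore $a+\alpha\beta b^{-1}\leq c+\alpha\beta(c')^{-1}\leq\alpha+\beta$.

(ii)$\Rightarrow$(i). The pairs in (i) form the closure of $\{(c,c);c=c^*\in\cM\}$ in $\tau_G\times\tau_{G'}$. This set is norm closed, because norm convergence implies convergence in each $\tau_A$ (take $x_n=x$ in Proposition~\ref{prop:adm}). Condition (ii) implies $b\leq\beta$. It is a convex condition on $(a,b^{-1})$, by operator convexity of the inverse, and it holds for $(1,1)$. Taking convex combinations, we may thus assume that the spectrum of $b$ lies in $(\alpha,\beta)$.

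Put $q\coloneqq(a-b)^{1/2}$ and $\ell\coloneqq\alpha+\alpha q(b-\alpha)^{-1}q$. By (ii) we have $q^2\leq F\coloneqq(b-\alpha)(\beta-b)b^{-1}$, and so $qF^{-1}q\leq1$. Since $(\beta-\alpha)F^{-1}=\alpha(b-\alpha)^{-1}+\beta(\beta-b)^{-1}$, we obtain
\begin{equation}\label{eq:ell}
  \beta-\ell-\beta q(\beta-b)^{-1}q\geq0.
\end{equation}
On $H\oplus H$ consider
\[
  T\coloneqq\begin{pmatrix}b^{1/2}&0\\q&\ell^{1/2}\end{pmatrix},\quad
  m\coloneqq T^*T=\begin{pmatrix}a&q\ell^{1/2}\\\ell^{1/2}q&\ell\end{pmatrix},\quad
  TT^*=\begin{pmatrix}b&b^{1/2}q\\qb^{1/2}&q^2+\ell\end{pmatrix}.
\]
The upper left entries of $TT^*-\alpha$ and $\beta-TT^*$ are strictly positive. Their Schur complements are $0$ and the left-hand side of \eqref{eq:ell}, respectively. Hence $\alpha\leq TT^*\leq\beta$. As $T$ is invertible, also $\alpha\leq m\leq\beta$.

Choose orthogonal projections $E_n$ of finite rank tending strongly to $1$, and linear isometries $J_n\colon H\to V\cap\ker(E_n)$. Then $J_nz\wto0$ for all $z\in H$. The operators $Z_n(x,z)\coloneqq E_nx+J_nz$ satisfy $Z_n^*Z_n=\diag(E_n,1)$. Hence $a_n\coloneqq1+Z_n(m-1)Z_n^*$ is self-adjoint, $\alpha\leq a_n\leq\beta$, and
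\[
  a_nZ_n\zeta=Z_nm\zeta+o(1)\qquad(\zeta\in H\oplus H).
\]
Let $x\in H$ and $x_n\coloneqq Z_n\zeta$. For $\zeta=(x,0)$ we get $x_n\to x$ and $a_nx_n=ax+J_n\ell^{1/2}qx+o(1)$. As $V\subseteq G^\bot$, this sequence is $A_G$-admissible with limit $(x,ax)$. For $\zeta=(x,-\ell^{-1/2}qx)$ we get $x_n=x-J_n\ell^{-1/2}qx+o(1)$ and $a_nx_n\to bx$. As $V\subseteq G'$, this sequence is $A_{G'}$-admissible with limit $(x,bx)$. Proposition~\ref{prop:adm} gives (i).
\end{proof}

\begin{example}\label{ex:DN}
Let $\Omega\subseteq\R^d$ be non-empty, open and bounded, $d\geq2$. Let $G=\grad H_0^1(\Omega)$ and let $G'$ be the closure of $\grad H^1(\Omega)$. Then $V$ contains the gradients of all harmonic polynomials. So (ii) describes the possible pairs of a Dirichlet limit $a$ and a Neumann limit $b$. For instance, the constants $a=\alpha+\beta-\sqrt{\alpha\beta}$ and $b=\sqrt{\alpha\beta}$ arise from one sequence.
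\end{example}

\section{An interior characterisation}\label{sec:main}

Let $\Omega\subseteq\R^d$ be any open set and $H=L^2(\Omega)^N$. Functions on $\Omega$ are extended by zero. Let $D_0$ and $D_1$ be homogeneous differential operators with constant matrix coefficients, of orders $k_0,k_1\geq1$. We assume that they form an \emph{elliptic complex}, that is, their symbols satisfy
\[
  \ran D_0(\xi)=\ker D_1(\xi)\subseteq\C^N\qquad(\xi\in\R^d\setminus\{0\}).
\]
Examples are $(\grad,\curl)$ in any dimension and $(\curl,\dive)$ in $\R^3$. For every $D_0$ with real coefficients and constant rank there is such a $D_1$, by \cite{Ra}. This covers the symmetrised gradient and the Hessian. We write $D_0^*$ for the formal adjoint.

\begin{definition}
A sequence $(x_n,y_n)_n$ in $H\times H$ is a \emph{div-curl sequence with limit $(x,y)$} if it converges weakly to $(x,y)$ and
\[
  D_1x_n\to D_1x\text{ in }H^{-k_1}_{\mathrm{loc}}(\Omega),\qquad D_0^*y_n\to D_0^*y\text{ in }H^{-k_0}_{\mathrm{loc}}(\Omega).
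\]
A \emph{realisation} of $(D_0,D_1)$ is an m-accretive relation in which every weakly null sequence is a div-curl sequence.
\end{definition}

Apart from m-accretivity, this definition imposes nothing at the boundary or at infinity.

\begin{example}\label{ex:real}
(a) Let $G$ be a closed subspace of $\{x\in H;D_1x=0\}$ containing $D_0\phi$ for all test functions $\phi$ on $\Omega$. Then $D_1u=0$ and $D_0^*v=0$ for $(u,v)\in A_G$, so $A_G$ is a realisation. This includes Dirichlet, Neumann, mixed and periodic conditions, with any allocation of the harmonic fields.

(b) Let $H_0^1(\Omega)\subseteq W\subseteq H^1(\Omega)$ be a closed subspace. Let $t$ be a bounded sesquilinear form on $W$ with $\Re t(u,u)\geq0$ and $t(u,\phi)=0$ for $\phi\in H_0^1(\Omega)$. By the Lax--Milgram lemma,
\[
  A\coloneqq\{(\grad u,v);\ u\in W,\ \langle v,\grad\phi\rangle=\langle u,\phi\rangle+t(u,\phi)\text{ for all }\phi\in W\}
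\]
is m-accretive. On $A$ we have $-\dive v=u$ and $\|u\|^2\leq\|v\|\|\grad u\|$. By Rellich's theorem, $A$ is a realisation of $(\grad,\curl)$. It describes $u-\dive a(\grad u)$ with Robin type conditions.
\end{example}

Next, we make precise what it means not to create concentration. Let $\ell^\infty(H)$ be the Banach space of bounded sequences in $H$.

\begin{definition}
Let $\cT_0\subseteq\ell^\infty(H)$ consist of the sequences whose terms are supported in a common compact subset of $\Omega$. Let $\cU_0$ consist of those elements of $\cT_0$ that are bounded in $L^\infty$. Their closures $\cT$ and $\cU$ in $\ell^\infty(H)$ are the spaces of \emph{tight} and of \emph{uniformly square integrable} sequences. For $\cX\in\{\cT,\cU\}$, a sequence of maps $(a_n)_n$ \emph{preserves} $\cX$ if $(a_n(x_n))_n\in\cX$ for all $(x_n)_n\in\cX$.
\end{definition}

We use the following elementary facts freely. Both $\cU\subseteq\cT$ are linear spaces containing all relatively compact sequences. They are stable under passing to subsequences and inserting zeros. So if $(a_n)_n$ preserves $\cX$, then so does each subsequence. For uniformly Lipschitz maps it suffices to test preservation on $\cX_0$.

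Moreover, let $(x_n)_n$ be bounded in $L^r$ for some $r>2$ and vanish outside a fixed set of finite measure. Then $(x_n)_n\in\cU$. Indeed, by the inequalities of H\"older and Chebyshev, $\1_{K\cap\{|x_n|\leq j\}}x_n$ is uniformly close to $x_n$ for large $j$ and large compact $K\subseteq\Omega$.

\begin{example}\label{ex:kernel}
Let $(a_n)_n$ in $\cN$ satisfy $|a_n(x)|\leq\mu_n*|x|$ almost everywhere for all $x\in H$, where $(\mu_n)_n$ is a bounded, tight sequence of positive measures on $\R^d$. Then $(a_n)_n$ preserves $\cU$. Indeed, let $|x_n|\leq\1_K$ with $K$ compact. Then $(a_n(x_n))_n$ is bounded in $L^\infty$, and the integral of $|a_n(x_n)|$ outside the $\rho$-neighbourhood of $K$ is at most $|K|\,\mu_n(\{|\cdot|>\rho\})$, which is uniformly small for large $\rho$.

The condition holds for multiplication and superposition operators, for bounded shifts, and for integral kernels dominated by $k(s-s')$ or $n^dk(n(s-s'))$ with $k\in L^1(\R^d)$. It is stable under sums and compositions.
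\end{example}

We can now state the main result.

\begin{theorem}[Independence of the boundary conditions]\label{thm:main}
Let $\cX\in\{\cT,\cU\}$ and let $(a_n)_n$ in $\cN$ preserve $\cX$. For $a\in\cN$ the following are equivalent:
\begin{enumerate}
\item[(i)] $a_n\to a$ in $\tau_A$ for some realisation $A$ of $(D_0,D_1)$;
\item[(ii)] $a_n\to a$ in $\tau_A$ for every realisation $A$ of $(D_0,D_1)$;
\item[(iii)] for every $x\in H$ there is $(x_n)_n\in\cX$ such that $(x_n,a_n(x_n))_n$ is a div-curl sequence with limit $(x,a(x))$;
\item[(iv)] if $\kappa\colon\N\to\N$ is strictly increasing, $(x_n)_n\in\cX$, and $(x_n,a_{\kappa(n)}(x_n))_n$ is a div-curl sequence with limit $(x,y)$, then $y=a(x)$.
\end{enumerate}
Moreover, $(a_n)_n$ has a subsequence satisfying these conditions for a unique $a\in\cN$.
\end{theorem}

We prepare the proof with three lemmas. The ranks of $D_0(\xi)$ and $D_1(\xi)$ are lower semi-continuous and add up to $N$, so they are locally constant on $\R^d\setminus\{0\}$. Hence the orthogonal projection $p(\xi)$ onto $\ran D_0(\xi)$ is smooth and positively homogeneous of degree $0$, and
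\begin{equation}\label{eq:symbol}
  |(1-p(\xi))z|\leq C|\xi|^{-k_1}|D_1(\xi)z|,\qquad|p(\xi)z|\leq C|\xi|^{-k_0}|D_0(\xi)^*z|\qquad(z\in\C^N).
\end{equation}
The Fourier multiplier $P$ with symbol $p$ is an orthogonal projection in $L^2(\R^d)^N$ with $D_1P=0$ and $D_0^*(1-P)=0$. By Mikhlin's theorem it is bounded on $L^4$. The first lemma is the usual Fourier argument of compensated compactness, cf.\ \cite{Mu,FM}.

\begin{lemma}\label{lem:fourier}
Let $(u_n,v_n)_n$ be a div-curl sequence with limit $0$ and $\phi\in C_c^\infty(\Omega)$. Then $(\phi u_n,\phi v_n)_n$ is a div-curl sequence, and $(1-P)\phi u_n\to0$ and $P\phi v_n\to0$ in $L^2(\R^d)^N$.
\end{lemma}
\begin{proof}
The difference $D_1(\phi u_n)-\phi D_1u_n$ is a linear combination of derivatives of order less than $k_1$ of functions $\psi u_n$ with $\psi\in C_c^\infty(\Omega)$. By Rellich's theorem it tends to $0$ in $H^{-k_1}(\R^d)$, and hence so does $D_1(\phi u_n)$. By \eqref{eq:symbol}, $(1-p)\widehat{\phi u_n}\to0$ in $L^2(\{|\xi|>1\})$. On $\{|\xi|\leq1\}$ we use dominated convergence, since $\widehat{\phi u_n}$ is uniformly bounded and tends to $0$ pointwise. The argument for $v_n$ is the same.
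\end{proof}

The second lemma says that all realisations act alike on oscillations located in the interior.

\begin{lemma}\label{lem:res}
Let $A$ be a realisation.
\begin{enumerate}
\item[(a)] Let $K\subseteq\Omega$ be compact and $\phi\in C_c^\infty(\Omega)$ with $\1_K\leq\phi\leq1$. Then $(R_A-\phi P)\1_K$ is a compact operator in $H$.
\item[(b)] The constant sequence $(R_A)_n$ preserves $\cT$ and $\cU$.
\item[(c)] $A^*$ is a realisation.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $w_n\wto0$ be supported in $K$. Put $(u_n,v_n)\coloneqq(R_Aw_n,(1-R_A)w_n)\in A$. Since $w_n=\phi u_n+\phi v_n$, Lemma~\ref{lem:fourier} gives
\[
  \phi u_n=Pw_n+o(1),\qquad\phi v_n=(1-P)w_n+o(1).
\]
Let $z_n\coloneqq u_n-v_n$. As $2P-1$ is unitary, $\|\phi z_n\|=\|w_n\|+o(1)$. Accretivity gives $\|z_n\|\leq\|w_n\|$. Using $(1-\phi)^2\leq1-\phi^2$ we obtain
\[
  \|(1-\phi)z_n\|^2\leq\|w_n\|^2-\|\phi z_n\|^2\to0.
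\]
Now $(1-\phi)z_n=2(1-\phi)u_n$, because $(1-\phi)w_n=0$. Hence $R_Aw_n=\phi^2u_n+o(1)=\phi Pw_n+o(1)$, which proves (a).

(b) Let $(w_n)_n\in\cT_0$ be supported in $K$. By (a), $(R_Aw_n)_n$ differs from $(\phi Pw_n)_n\in\cT_0$ by a relatively compact sequence. If $(w_n)_n\in\cU_0$, then $(\phi Pw_n)_n$ is also bounded in $L^4$ and thus belongs to $\cU$.

(c) By (a), the adjoint $\1_K(R_A^*-P\phi)$ is compact. So for $w_n\wto0$ in $H$ we have
\[
  \big(R_A^*w_n,(1-R_A^*)w_n\big)=\big(P\phi w_n,(1-P)\phi w_n\big)+o(1)\quad\text{in }L^2(K).
\]
Since $D_1P=0$, $D_0^*(1-P)=0$ and $K$ is arbitrary, the left-hand side is a div-curl sequence.
\end{proof}

\begin{lemma}\label{lem:key}
Let $A$ be a realisation and let $(u_n)_n,(v_n)_n\in\cT$ be weakly null. Then $\delta_A(u_n,v_n)\to0$ if and only if $(u_n,v_n)_n$ is a div-curl sequence.
\end{lemma}
\begin{proof}
If $\delta_A(u_n,v_n)\to0$, then $(u_n,v_n)_n$ differs by $o(1)$ from a weakly null sequence in $A$, so it is a div-curl sequence.

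Conversely, let $\eps>0$. By tightness there is $\psi\in C_c^\infty(\Omega)$ with $\|(1-\psi)u_n\|+\|(1-\psi)v_n\|\leq\eps$ for all $n$. Lemma~\ref{lem:res}(a) with $K=\spt\psi$ and Lemma~\ref{lem:fourier} give
\[
  R_A\psi(u_n+v_n)=\phi P\psi(u_n+v_n)+o(1)=\psi u_n+o(1).
\]
Thus $\delta_A(\psi u_n,\psi v_n)\to0$, and $\limsup_n\|\delta_A(u_n,v_n)\|\leq\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be a realisation and $f,g\in H$. With $\Phi$ as in \eqref{eq:Phi}, the map $(x_n)_n\mapsto(\Phi_{a_n}(x_n))_n$ is a strict contraction of $\ell^\infty(H)$. By the hypothesis and Lemma~\ref{lem:res}(b), it leaves the closed subspace $\cX$ invariant. Its fixed point therefore lies in $\cX$:
\begin{equation}\label{eq:inX}
  \big(S_{a_n}^A(f,g)\big)_n\in\cX.
\end{equation}

We claim that $(x_n)_n$ is $A$-admissible with limit $(x,y)$ if and only if $(x_n)_n\in\cX$ and $(x_n,a_n(x_n))_n$ is a div-curl sequence with limit $(x,y)$. By \eqref{eq:adm} and \eqref{eq:inX}, admissible sequences lie in $\cX$. So under either condition, $u_n=x_n-x$ and $v_n=y-a_n(x_n)$ form weakly null sequences in $\cX\subseteq\cT$. The claim now follows from Lemma~\ref{lem:key}. It also holds for every subsequence of $(a_n)_n$.

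By the claim and Proposition~\ref{prop:adm}, each of (iii) and (iv) is equivalent to $a_n\to a$ in $\tau_A$. Neither condition involves $A$, and realisations exist by Example~\ref{ex:real}(a). This proves the equivalences. The last assertion follows from Theorem~\ref{thm:comp}.
\end{proof}

The first consequence contains Theorem~\ref{thm:model}.

\begin{corollary}\label{cor:Lr}
Let $\Omega$ have finite measure, $r\in[1,\infty]\setminus\{2\}$, and let $(a_n)_n$ in $\cM$ satisfy $\|a_nx\|_{L^r}\leq C\|x\|_{L^r}$ for all $n$ and all $x\in H\cap L^r(\Omega)^N$. Then (i) and (ii) in Theorem~\ref{thm:main} are equivalent, and they hold along a subsequence for some $a\in\cM$.
\end{corollary}
\begin{proof}
If $r>2$, then $(a_n)_n$ maps $\cU_0$ into $\cU$ and so preserves $\cU$. If $r<2$, then $(a_n^*)_n$ is uniformly bounded on $L^{r'}$, where $r'>2$ is the conjugate exponent. In this case we apply Theorem~\ref{thm:main} to $(a_n^*)_n$ and use Corollary~\ref{cor:adj} and Lemma~\ref{lem:res}(c).
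\end{proof}

The second consequence describes the limit of asymptotically local coefficients. For example, $a_n-b$ below may be a sum of products of multiplication operators and convolutions with $n^dk(n\,\cdot)$, $k\in L^1(\R^d)$.

\begin{corollary}\label{cor:local}
Let $A$ be a realisation.
\begin{enumerate}
\item[(a)] Let $(a_n)_n$ be in $\cM$ and $b\in L(H)$. Assume that for all $\phi\in C_c^\infty(\Omega)$ the commutator $[b,\phi]$ is compact and $\|[a_n-b,\phi]\|\to0$. Then $(a_n)_n$ preserves $\cT$. If $a_n\to a$ in $\tau_A$, then $a-b$ is a multiplication operator.
\item[(b)] The multiplication operators in $\cM$ form a $\tau_A$-compact set, on which $\tau_A$ does not depend on $A$. For $D_0=\grad$ and bounded $\Omega$ it is the topology of local $H$-convergence.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) For bounded $(x_n)_n$ we have
\begin{equation}\label{eq:comm}
  a_n\phi x_n=\phi a_nx_n+[b,\phi]x_n+o(1).
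\end{equation}
The right-hand side is tight, so $(a_n)_n$ preserves $\cT$. Now take $(x_n)_n$ from Theorem~\ref{thm:main}(iii). By \eqref{eq:comm} and Lemma~\ref{lem:fourier}, $(\phi x_n,a_n\phi x_n)_n$ is a div-curl sequence with limit $(\phi x,\phi ax+[b,\phi]x)$. Condition (iv) gives $[a-b,\phi]=0$. An operator commuting with all $\phi\in C_c^\infty(\Omega)$ is a multiplication operator.

(b) The first statement follows from (a) with $b=0$ and Theorems~\ref{thm:comp} and~\ref{thm:main}. For the second, take $G=\grad H_0^1(\Omega)$. The data $(0,g)$ show that $\tau_G$-convergence implies local $H$-convergence. The converse follows from the first statement and the uniqueness of local $H$-limits.
\end{proof}

In \cite{W18}, coercivity is not required on all of $H$. For linear coefficients we can dispense with positivity altogether.

\begin{proposition}\label{prop:noncoercive}
Let $G$ and $G'$ be as in Example~\ref{ex:real}(a) and $a\in L(H)$. Let $(a_n)_n$ be bounded in $L(H)$ and let both $(a_n)_n$ and $(a_n^*)_n$ preserve $\cX\in\{\cT,\cU\}$. Assume that the compressions of $a$ and of all $a_n$ to $G$ and to $G'$ have uniformly bounded inverses. If the four operators \eqref{eq:schur} of $a_n$ converge weakly to those of $a$ with respect to $G$, then they do so with respect to $G'$.
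\end{proposition}
\begin{proof}
Let $A=A_G$ and $B=A_{G'}$. The operators $T_n\coloneqq1-R_A+R_Aa_n$ are block triangular with uniformly bounded inverses, and
\[
  \delta_A(x-f,g-a_nx)=T_nx-(1-R_A)f-R_Ag.
\]
Hence \eqref{eq:bvp} is uniquely solvable and \eqref{eq:stab} holds uniformly in $n$. The same is true for $B$ and for $a$, and the formulas in Example~\ref{ex:basic}(a) remain valid. For small $c>0$ the series
\[
  T_n^{-1}=c\sum_{j\geq0}(1-cT_n^*T_n)^jT_n^*
\]
converges uniformly in $n$. Thus $(T_n^{-1})_n$ preserves $\cX$, and \eqref{eq:inX} holds.

Given $f,g\in H$, let $x\coloneqq S_a^B(f,g)$ and $x_n\coloneqq S_{a_n}^A(x,ax)$. By assumption $x_n\wto x$ and $a_nx_n\wto ax$. Lemma~\ref{lem:key}, applied to $A$ and then to $B$, yields
\[
  \delta_B(x_n-f,g-a_nx_n)=\delta_B(x_n-x,ax-a_nx_n)\to0.
\]
So $S_{a_n}^B(f,g)=x_n+o(1)$, which gives the assertion.
\end{proof}

\section{On the optimality of the assumptions}\label{sec:opt}

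We keep the setting of Section~\ref{sec:main}. The bounded sequences in $L(H)$ form an algebra under termwise operations. Those preserving $\cX\in\{\cT,\cU\}$ form a unital subalgebra $\mathfrak A_\cX$. We show that Theorem~\ref{thm:main} fails in every larger algebra, for any two realisations whose topologies differ at all. This applies in particular to the Dirichlet and Neumann conditions of Example~\ref{ex:DN}.

\begin{theorem}\label{thm:max}
Let $A$ and $B$ be realisations with $\tau_A\neq\tau_B$, and let $\mathfrak A\supsetneq\mathfrak A_\cX$ be an algebra of bounded sequences in $L(H)$. Then $\mathfrak A$ contains a sequence of self-adjoint operators in $\cM$ with a subsequence that has different limits in $\tau_A$ and $\tau_B$.
\end{theorem}
\begin{proof}
By the proof of Theorem~\ref{thm:class}, there are $h$ and $(e_j)_j$ as in Example~\ref{ex:rank2} with $r_A\neq r_B$. Choose $(b_n)_n\in\mathfrak A$ and $(x_n)_n\in\cX$ such that $(y_n)_n\coloneqq(b_nx_n)_n$ has distance $2\rho>0$ from $\cX$. Let $(K_j)_j$ be increasing compact subsets of $\Omega$ whose interiors cover $\Omega$. Put
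\[
  F_{n,j}\coloneqq\Omega\setminus K_j\ \text{ if }\cX=\cT,\qquad
  F_{n,j}\coloneqq(\Omega\setminus K_j)\cup\{|y_n|>j\}\ \text{ if }\cX=\cU.
\]
For fixed $j$, the sequence $(y_n-\1_{F_{n,j}}y_n)_n$ lies in $\cX$, and it stays there if finitely many terms are changed. Hence $\|\1_{F_{n,j}}y_n\|>\rho$ for infinitely many $n$. Choose such indices $n_1<n_2<\dots$ and put
\[
  w_j\coloneqq\|\1_{F_{n_j,j}}y_{n_j}\|^{-2}\,\1_{F_{n_j,j}}y_{n_j}.
\]
Then $\|w_j\|\leq1/\rho$ and $\langle y_{n_j},w_j\rangle=1$. Moreover, $\langle z_{n_j},w_j\rangle\to0$ for all $(z_n)_n\in\cX$. For $\cX_0$ this follows from the choice of $F_{n,j}$ and Chebyshev's inequality, and it extends to $\cX$ by density.

Define $s_n\coloneqq x_n\otimes h$ for all $n$. Let $t_{n_j}\coloneqq e_j\otimes w_j$ and $t_{n_j}'\coloneqq h\otimes e_j$, and let $t_n=t_n'=0$ for all other $n$. These three sequences map any element of $\cX$ to bounded scalar multiples of $x_n$, to a null sequence, and to a relatively compact sequence, respectively. So they belong to $\mathfrak A_\cX$, and
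\[
  a_n\coloneqq1+\eps(t_nb_ns_n+t_n')
\]
defines an element of $\mathfrak A$. We have $a_{n_j}=1+\eps(e_j\otimes h+h\otimes e_j)$, and $a_n=1$ otherwise. Example~\ref{ex:rank2} completes the proof.
\end{proof}

\begin{remark}
The constant rank of $D_0$ cannot simply be omitted either. Let $\Omega=(0,1)^2$, $N=1$ and $D_0=\partial_1$. The closure $G$ of $\partial_1C_c^\infty(\Omega)$ consists of the functions with mean zero on almost every horizontal line, while $\partial_1H^1(\Omega)$ is dense in $H$. Let $a_n$ be multiplication by $(s_1,s_2)\mapsto m(ns_2)$, where $m\colon\R\to[\alpha,\beta]$ is continuous, periodic and not constant. The $\tau_H$-limit is the harmonic mean of $m$. Since $G$ reduces $a_n$, \eqref{eq:schur} shows that the $\tau_G$-limit is the harmonic mean on $G$ and the arithmetic mean on $G^\bot$.
\end{remark}

\section{An application to time-dependent problems}\label{sec:max}

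We keep the setting of Section~\ref{sec:main} and use the framework of evolutionary equations \cite{STW}. Let $\nu_0,c>0$ and let $A$ be an m-accretive operator in $H$. Let $M\colon\C_{\Re>\nu_0}\to L(H)$ be holomorphic with $\Re zM(z)\geq c$. Then $F_M(z)\coloneqq(zM(z)+A)^{-1}$ is holomorphic and bounded by $1/c$.

For $\nu>\nu_0$, the Fourier--Laplace transformation $\mathcal L_\nu$ maps $L_\nu^2(\R;H)\coloneqq L^2(\R,e^{-2\nu t}dt;H)$ unitarily onto $L^2(\R;H)$. The solution operator of $(\partial_tM(\partial_t)+A)U=J$ in $L_\nu^2(\R;H)$ is
\[
  \mathcal S_M\coloneqq\mathcal L_\nu^*F_M(i\,\cdot+\nu)\mathcal L_\nu.
\]

\begin{theorem}\label{thm:evo}
Let $M_n$ and $M$ be as above, with the same $\nu_0$ and $c$, and let $\nu>\nu_0$. Assume that for each real $z>\nu_0$ the sequence $(M_n(z))_n$ is bounded and preserves $\cT$ or $\cU$. Let the operator $A$ and a relation $B$ be realisations of $(D_0,D_1)$. The following are equivalent:
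\begin{enumerate}
\item[(i)] $M_n(z)\to M(z)$ in $\tau_B$ for all real $z>\nu_0$;
\item[(ii)] $\mathcal S_{M_n}\to\mathcal S_M$ in the weak operator topology of $L(L_\nu^2(\R;H))$.
\end{enumerate}
\end{theorem}
\begin{proof}
For real $z>\nu_0$, the operators $M_n(z)$ and $M(z)$ lie in $\cM$ for suitable $\alpha,\beta$ depending on $z$. We have $F_{M_n}(z)=z^{-1}(M_n(z)+A/z)^{-1}$, and $A/z$ is a realisation. By Theorem~\ref{thm:main} and Example~\ref{ex:basic}(b), (i) holds if and only if $F_{M_n}(z)\to F_M(z)$ in the weak operator topology for all real $z>\nu_0$. By Vitali's theorem this convergence extends to the half-plane, and dominated convergence then gives (ii).

Conversely, assume (ii). By Montel's theorem and separability, every subsequence of $(F_{M_n})_n$ has a further subsequence converging pointwise in the weak operator topology to a bounded holomorphic function $F$. By dominated convergence and (ii), $F$ and $F_M$ induce the same multiplication operator on the line $\Re z=\nu$. Hence $F=F_M$ by the identity theorem, and (i) follows.
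\end{proof}

\begin{example}[Maxwell's equations]
Let $\Omega\subseteq\R^3$ be any open set and $H=L^2(\Omega)^6$. Let $A$ be any m-accretive restriction of
\[
  \begin{pmatrix}0&-\curl\\\curl&0\end{pmatrix},
\]
taken with maximal domain. The perfect conductor condition gives such a restriction for every $\Omega$; for impedance conditions see \cite{EK}. Put $D_0=\diag(\grad,\grad)$ and $D_1=\diag(\curl,\curl)$. For $(u,v)\in A$ we have $\|D_1u\|=\|v\|$ and $D_0^*v=0$. By Rellich's theorem, $A$ is a realisation.

Let $M_n(z)=\diag(\eps_n+z^{-1}\sigma_n,\mu_n)$ and $M=\diag(M^{\mathrm e},M^{\mathrm m})$ satisfy the assumptions of Theorem~\ref{thm:evo}. For instance, $\eps_n$, $\sigma_n$ and $\mu_n$ may be built from the linear operators in Example~\ref{ex:kernel}. Take $B=A_{G\oplus G}$, where $G$ is the closure of $\grad C_c^\infty(\Omega)$. Then $\mathcal S_{M_n}\to\mathcal S_M$ weakly if and only if
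\[
  \eps_n+z^{-1}\sigma_n\to M^{\mathrm e}(z)\quad\text{and}\quad\mu_n\to M^{\mathrm m}(z)\quad\text{in }\tau_G\qquad(z>\nu_0).
\]
In particular, the effective material law is the same for all m-accretive boundary conditions, also on exterior or rough domains. For local coefficients and impedance conditions on Lipschitz domains, a related spectral convergence result is given in \cite{EK}.
\end{example}

\section{Concluding remarks}

For general coefficients, the nonlocal $H$-topology determines the resolvent of the underlying relation up to a compact operator, and so it distinguishes Dirichlet from Neumann conditions. For coefficients that do not create concentration, only the symbol of the complex matters. Their limit may be computed with whichever realisation is most convenient and then used for all others, stationary or time-dependent.

Our compactness theorem requires coercivity on all of $H$. For the non-coercive linear coefficients admitted in \cite[Theorem 5.5]{W18}, compactness is supplied by that result, and Proposition~\ref{prop:noncoercive} then compares the limits. Coefficients whose bounds degenerate as $n\to\infty$ are not covered.

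\end{document}
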